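\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\qm}{QM}

\title[Elementary certificates for polytope containment]{An Elementary Proof of
Finite Convergence for Containment of $\HH$-polytopes in $\VV$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Containment of an $\HH$-polytope in a $\VV$-polytope is governed by a bilinear
program. Kellner and Theobald proved that the sum of squares hierarchy for this
program converges in finitely many steps whenever there are only finitely many
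optimal solutions. Their proof depends on Marshall's representation theorem for
nonnegative polynomials with zeros.

We give a short proof that uses no representation theorem for nonlinear
polynomials with zeros. Three explicit identities reduce the statement to
Farkas' Lemma and to Putinar's theorem for strictly positive polynomials.
We also show that, for full-dimensional polytopes, the finiteness hypothesis is
necessary.
\end{abstract}

\maketitle

\section{Introduction}

A polytope may be specified by inequalities (an $\HH$-polytope) or by points
that span it (a $\VV$-polytope). Given $a\in\R^k$, $A\in\R^{k\times d}$ and
$B\in\R^{d\times l}$, write
\[
  P=\{x\in\R^d \mid a-Ax\ge 0\}\quad\text{and}\quad Q=\conv(B),
\]
where $P$ is assumed to be bounded and $\conv(B)$ is the convex hull of the
columns of $B$. The following problem is co-NP-complete by a result of Freund
and Orlin~\cite{FO}.

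\medskip
\noindent{\sc Polytope containment:}\\
{\bf Input:} The data $a,A,B$, with rational entries.\\
{\bf Task:} Determine whether $P\subseteq Q$.
\medskip

Kellner and Theobald~\cite{KT} approached the problem by applying Lasserre's
hierarchy~\cite{Las} to the maximization of $x^Tz$ over $P\times Q^\circ$,
where $Q^\circ$ is the polar of $Q$. Their main result
\cite[Theorem~4.3]{KT} says that if there are finitely many maximizers, then
the maximum $\mu^*$ has an exact sum of squares certificate. The difficulty is
that $\mu^*-x^Tz$ has zeros on the feasible set, so that Putinar's
Positivstellensatz~\cite{Put} does not apply to it.

The proof in~\cite{KT} uses Karush--Kuhn--Tucker multipliers, auxiliary
redundant constraints and local coordinates to verify the boundary Hessian
condition. The certificate then comes from a theorem of Marshall
(\cite[Theorem~9.5.3]{MarBook}; see also Nie~\cite{Nie}), which in turn rests
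on Scheiderer's local-global principle~\cite{Sch03,Sch05} and on an analysis in
rings of formal power series. Two simplifications of this theory are closest to
the present work. Marshall~\cite{Mar06} shortened the proof of the local-global
principle by means of the Basic Lemma of Kuhlmann, Marshall and
Schwartz~\cite{KMS}. Burgdorf, Scheiderer and Schweighofer~\cite{BSS}
developed an approach through pure states, based on a separation theorem and
the Krein--Milman theorem; it was continued by Kriel and
Schweighofer~\cite{KS}.

\medskip
\noindent{\bf Our contributions:}

1. We prove the theorem of Kellner and Theobald (Theorem~\ref{thm:main})
without a local-global principle, power series, pure states or optimality
conditions. The whole argument consists of Lemmas~\ref{lem:sharp}
and~\ref{lem:absorb} and the two identities \eqref{eq:second}
and~\eqref{eq:third}. Non-simple vertices and redundant constraints need no
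separate treatment, and $P$ need not be full-dimensional.

2. For full-dimensional $P$ we prove the converse
(Theorem~\ref{thm:converse}). It shows that no step of the hierarchy certifies
the containment of the cube in itself, a case left undecided
in~\cite[Example~4.9]{KT}.

\medskip

The individual devices have precedents. Bounding the square of an ideal by the
sum of the squares of its generators is taken from the order unit technique
of~\cite{BSS,KS}. Identity~\eqref{eq:second} is a version of an identity in the
proof of~\cite[Proposition~3.2(d)]{BSS}, with a polynomial in place of a
constant bound; this change is what replaces the local analysis at the zeros.
Damping by a high even power, as in~\eqref{eq:third}, is used by
Schweighofer~\cite{Schw} and Averkov~\cite{Ave}, and here it plays the role of
the Basic Lemma.

Section~\ref{se:prelim} fixes notation, and Section~\ref{se:bilinear} contains
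the one property of the bilinear program that we need. The certificates are
constructed in Section~\ref{se:sos}, and Section~\ref{se:open} raises two
questions.

\section{Preliminaries}\label{se:prelim}

As in~\cite{KT}, $P$ is nonempty and the origin is an interior point of $Q$.
Then
\[
  Q^\circ=\{z\in\R^d \mid \mathbf 1-B^Tz\ge0\}
\]
is a full-dimensional polytope and $Q^{\circ\circ}=Q$. We put
$K=P\times Q^\circ$ and $y=(x,z)$. The entries of $a-Ax$ and $\mathbf 1-B^Tz$
are denoted by $g_1,\dots,g_r\in\R[y]$, so that
$K=\{y \mid g_1(y)\ge0,\dots,g_r(y)\ge0\}$.

\begin{prop}[Affine Farkas Lemma, {\cite[Corollary~7.1h]{Schr}}]
\label{prop:farkas}
An affine function that is nonnegative on $K$ is a nonnegative linear
combination of $1,g_1,\dots,g_r$.
\end{prop}

If a polynomial $\psi$ vanishes at a point $p$, its \emph{linear part} at $p$
is the affine function
\[
  L_p\psi(y)=\nabla\psi(p)^T(y-p).
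\]
The polynomials vanishing at $p$ form a maximal ideal $\mm_p$ of $\R[y]$. By
Taylor expansion, $\mm_p^2$ consists of those whose gradient vanishes at $p$ as
well. Let $Z$ be a nonempty finite set with vanishing ideal
$I=\bigcap_{p\in Z}\mm_p$. The ideals $\mm_p$ are pairwise comaximal, and so
are their squares. Intersections of such ideals are
products~\cite[Proposition~1.10]{AM}, and therefore
\begin{equation}\label{eq:crt}
  \bigcap_{p\in Z}\mm_p^2=\prod_{p\in Z}\mm_p^2=I^2 .
\end{equation}

\section{The bilinear formulation}\label{se:bilinear}

Following~\cite{KT}, consider
\begin{equation}\label{eq:bilinear}
  \mu^*=\max\{x^Tz \mid (x,z)\in P\times Q^\circ\}.
\end{equation}
Since $Q=Q^{\circ\circ}$, we have $P\subseteq Q$ if and only if $\mu^*\le1$.
From now on let
\[
  f=\mu^*-x^Tz \qquad\text{and}\qquad Z=\{y\in K \mid f(y)=0\}.
\]
Thus $f\ge0$ on $K$, and $Z\neq\emptyset$ is the set of optimal solutions.

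\begin{lemma}\label{lem:sharp}
If $Z$ is finite and $p\in Z$, then $L_pf>0$ on $K\setminus\{p\}$.
\end{lemma}

\begin{proof}
Write $p=(v,w)$ and let $(x,z)\in K$. Since $v^Tw=\mu^*$,
\[
  L_pf(x,z)=-(x-v)^Tw-v^T(z-w)=f(x,w)+f(v,z),
\]
and both terms on the right are nonnegative. If $f(x,w)=0$, then the affine
function $f(\cdot,w)$ vanishes on the segment from $v$ to $x$, and finiteness
of $Z$ forces $x=v$. Likewise, $f(v,z)=0$ forces $z=w$.
\end{proof}

In particular, if $Z$ is finite, each of its points is a vertex of $K$, that
is, a pair of vertices of $P$ and $Q^\circ$. The converse is trivial. These are
the two equivalent forms of the hypothesis in~\cite[Theorem~4.3]{KT}.

\section{Sum of squares certificates}\label{se:sos}

\subsection{Putinar's Positivstellensatz}

Put $g_0=1$ and let
\[
  M=\qm(A,B)=\Big\{\sum_{i=0}^r\sigma_ig_i \;\Big|\;
  \sigma_i\in\R[y]\text{ is a sum of squares}\Big\}.
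\]
This set contains all sums of squares, and it is closed under addition and
under multiplication by sums of squares. Requiring $\deg(\sigma_ig_i)\le2t$
for all $i$ defines the subset $\qm_t(A,B)$, and step $t$ of the hierarchy
computes
\[
  \mu(t)=\inf\{\mu \mid \mu-x^Tz\in\qm_t(A,B)\}\ \ge\ \mu^* .
\]
Because the $g_i$ are affine and $K$ is a nonempty polytope, Putinar's theorem
holds without further hypotheses.

\begin{prop}[\cite{Put,JP}]\label{prop:putinar}
Every polynomial that is strictly positive on $K$ belongs to $M$.
\end{prop}

An elementary proof of this case is given in~\cite[Theorem~1 (JP)]{Ave}.

\subsection{Finite convergence for {\sc Polytope containment}}

\begin{thm}[Kellner and Theobald]\label{thm:main}
Let $P$ be a nonempty $\HH$-polytope and let $Q$ be a $\VV$-polytope with the
origin in its interior. If~\eqref{eq:bilinear} has finitely many optimal
solutions, then $\mu^*-x^Tz\in\qm(A,B)$. Consequently $\mu(t)=\mu^*$ for all
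large $t$, and the hierarchy decides {\sc Polytope containment} after finitely
many steps.
\end{thm}

For the proof, let $u_1,\dots,u_s$ generate the vanishing ideal $I$ of the
finite set $Z$, and put
\[
  h=u_1^2+\dots+u_s^2 .
\]
The plan is to write $f$ as an element of $M$ plus $h$ times a polynomial that
is strictly positive on $K$. We begin with a lemma that is valid for every
choice of the generators.

\begin{lemma}\label{lem:absorb}
Let $\psi\in I$ satisfy $L_p\psi\ge0$ on $K$ for all $p\in Z$. Then
$\psi+Nh\in M$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
For $p\in Z$, the sum of squares
$e_p=\prod_{q\in Z\setminus\{p\}}\|y-q\|^2/\|p-q\|^2$ equals $1$ at $p$ and
vanishes together with its gradient at the other points of $Z$. Hence
\[
  R=\psi-\sum_{p\in Z}e_p\,L_p\psi
\]
vanishes together with its gradient on $Z$. By~\eqref{eq:crt} we can write
$R=\sum_{i,j=1}^sc_{ij}u_iu_j$ with $c_{ij}\in\R[y]$. For all large $N$, the
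polynomials $N/s\pm c_{ij}$ are strictly positive on $K$ and thus lie in $M$.
Then
\begin{equation}\label{eq:first}
  R+Nh=\frac14\sum_{i,j=1}^s\Big[\Big(\frac Ns+c_{ij}\Big)(u_i+u_j)^2
       +\Big(\frac Ns-c_{ij}\Big)(u_i-u_j)^2\Big]\in M .
\end{equation}
Finally, $\psi-R=\sum_pe_p\,L_p\psi\in M$ by Proposition~\ref{prop:farkas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After multiplying the generators $u_j$ by a small positive constant, we may
assume that on $K$
\[
  h<1\qquad\text{and}\qquad L_p(f\pm u_j)\ge0
  \quad\text{for all $p\in Z$ and all $j$.}
\]
Indeed, the affine inequalities need only be checked at the finitely many
vertices of $K$. At $p$ their left-hand sides vanish, and at every other vertex
$L_pf$ is positive by Lemma~\ref{lem:sharp}.

By Lemma~\ref{lem:absorb} there is an $N>0$ such that $F=f+Nh$ satisfies
$F\pm u_j\in M$ for all $j$. Hence $M$ contains
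\begin{equation}\label{eq:second}
\begin{split}
  m&:=\frac1{2s}\sum_{j=1}^s\Big[(1-sNu_j)^2(F+u_j)+(1+sNu_j)^2(F-u_j)\Big]\\
   &\phantom{:}=F+sN^2Fh-2Nh .
\end{split}
\end{equation}
In other words, $f=m+h\varphi$ with $\varphi=N(1-sNF)$.

On $Z$ we have $F=0$ and so $\varphi=N>0$. Thus $f$ is strictly positive on the
compact set $\{y\in K \mid \varphi(y)\le0\}$, and there is an integer $\nu\ge1$
with $\varphi+2\nu f>0$ on $K$. From $f=m+h\varphi$ and the geometric sum
formula we obtain
\begin{equation}\label{eq:third}
  f=(1-h)^{2\nu}\,m
   +h\,\Big[(1-h)^{2\nu}\varphi+f\sum_{i=0}^{2\nu-1}(1-h)^i\Big].
\end{equation}
On $K$ we have $0<1-h\le1$ and $f\ge0$, so the bracket is at least
$(1-h)^{2\nu}(\varphi+2\nu f)>0$ there. By Proposition~\ref{prop:putinar}, the
bracket lies in $M$. As $(1-h)^{2\nu}$ and $h$ are sums of squares, $f\in M$.

It follows that $f\in\qm_t(A,B)$ for all large $t$. For these $t$ we have
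$\mu(t)=\mu^*$, and so $P\subseteq Q$ if and only if $\mu(t)\le1$.
\end{proof}

\begin{remark}
Bilinearity entered only through Lemma~\ref{lem:sharp}. The same proof
therefore gives a certificate for any polynomial $f\ge0$ on any polytope $K$,
provided that $L_pf>0$ on $K\setminus\{p\}$ at each zero $p\in K$. Related
first-order conditions on polytopes are treated by pure states
in~\cite[Section~7]{BSS}.
\end{remark}

\subsection{A converse and an example}

This subsection is not needed for Theorem~\ref{thm:main}. The proof below
differentiates a certificate at its zeros, as in~\cite[Proposition~3.4]{Nie},
but does so along a whole line, which leaves the feasible set.

\begin{thm}\label{thm:converse}
Let $P$ be full-dimensional. If $\mu^*-x^Tz\in\qm(A,B)$,
then~\eqref{eq:bilinear} has finitely many optimal solutions.
\end{thm}

\begin{proof}
Suppose that $f=\sum_{i=0}^r\sigma_ig_i$ with sums of squares $\sigma_i$, and
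that $Z$ is infinite. Then some $(v,w)\in Z$ is not a pair of vertices. Both
$P$ and $Q^\circ$ are full-dimensional, so by symmetry we may assume that
$v\pm\xi\in P$ for some $\xi\ne0$. The affine function $f(\cdot,w)$ is
nonnegative on $P$ and vanishes at $v$. Hence $f$ vanishes on the line
\[
  \Lambda=\{(v+\tau\xi,w) \mid \tau\in\R\}.
\]
For $|\tau|\le1$ every summand $\sigma_ig_i$ is nonnegative and must therefore
vanish. Being polynomials in $\tau$, one of $\sigma_i$ and $g_i$ vanishes on
all of $\Lambda$.

Fix $z\in Q^\circ$ and let $D$ be the derivative in the direction $(0,z-w)$.
If the sum of squares $\sigma_i$ vanishes on $\Lambda$, then so does its
gradient, and $D(\sigma_ig_i)=0$ on $\Lambda$. If $g_i$ vanishes on $\Lambda$,
then $Dg_i$ is the constant $g_i(v,z)\ge0$, and
$D(\sigma_ig_i)=\sigma_i\,Dg_i\ge0$ on $\Lambda$. Summing over $i$ gives
\[
  -(v+\tau\xi)^T(z-w)=Df(v+\tau\xi,w)\ge0\qquad\text{for all }\tau\in\R .
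\]
Thus $\xi^T(z-w)=0$ for every $z\in Q^\circ$. This is impossible, because
$Q^\circ$ is full-dimensional.
\end{proof}

\begin{example}
Let $d\ge2$, and let $P$ and $Q$ be the cube $[-1,1]^d$ in $\HH$- and in
$\VV$-representation. Then $\mu^*=1$, and $(x,z)$ is optimal whenever $x\in P$,
$x_1=1$ and $z=(1,0,\dots,0)^T$. By Theorem~\ref{thm:converse},
$1-x^Tz\notin\qm(A,B)$. Since $K$ has interior points, the infimum defining
$\mu(t)$ is attained whenever it is finite (see~\cite{Las}
and~\cite[Section~3]{Nie}). Hence $\mu(t)>1$ for every $t$.
\end{example}

\section{Open questions}\label{se:open}

The degree of the certificate~\eqref{eq:third} depends on $N$, on $\nu$ and on
the degrees needed in Proposition~\ref{prop:putinar}. Does this lead to a
useful bound in terms of the encoding length of $P$ and $Q$? For general
polynomial programs satisfying the standard optimality conditions, bounds on
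the exact order are the subject of the recent preprint~\cite{Quant}, whose
method we have not compared with ours.

When there are infinitely many optimal solutions and $P$ is full-dimensional,
the hierarchy converges only asymptotically. At what rate does $\mu(t)$
approach $1$ for the cube?

\end{document}
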